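\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Homotopy $S^3$-bundles over $S^4$]{Nonnegative curvature on homotopy $S^3$-bundles over $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed smooth manifold which is homotopy equivalent to an $S^3$-bundle over $S^4$ with nonzero Euler class admits a metric of nonnegative sectional curvature. This was known for the bundles themselves and for homotopy spheres. The metrics are glued from two halves, on each of which a one-dimensional intermediate subalgebra is enlarged, and we show that the slopes of these subalgebras can be tuned to reach every smooth structure. We deduce that the moduli space of nonnegatively curved metrics on each of these manifolds has infinitely many path components, and that every vector bundle of rank other than four over a homotopy $7$-sphere admits nonnegative curvature.
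\end{abstract}
\maketitle

Let $M$ be a closed smooth $2$-connected $7$-manifold whose cohomology group $H^4(M)=H^4(M;\Z)$ is finite and cyclic. We ask whether $M$ admits a metric of nonnegative sectional curvature. Grove and Ziller proved that it does if $M$ is an $S^3$-bundle over $S^4$~\cite{GZ}. Goette, Kerin and Shankar extended their construction to a six-parameter family of such manifolds, and found every exotic $7$-sphere in this family~\cite{GKS}. Positive curvature is known on one exotic unit tangent bundle of $S^4$ (\cite{Dear},\cite{GVZ}), and has recently been announced on all homotopy $7$-spheres~\cite{HLY}. These results leave open the problem for the exotic smooth structures on a general $S^3$-bundle over $S^4$. We solve it for all bundles with nonzero Euler class. The linking form of $M$ is called \emph{standard} if some generator of $H^4(M)$ has self-linking number $\pm1/|H^4(M)|$. This holds exactly when $M$ is homotopy equivalent to one of these bundles~\cite{KS}.

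In Section 1, we describe the metrics. The mechanism is the one studied by Schwachh\"ofer and Tapp in~\cite{ST}: a suitable intermediate subalgebra can be enlarged by the factor $4/3$ without losing nonnegative curvature. We need the case of a one-dimensional subalgebra, which goes back to~\cite{GZ} and leads to the family of~\cite{GKS}. The point for us is that the factor does not depend on the slope of the subalgebra, so the slopes are free to satisfy arithmetic conditions. In Section 2, we express the invariants of Crowley's classification~\cite{Crowley} in terms of the slopes.

In Section 3, we choose the slopes one prime at a time, and prove:

\begin{theorem}\label{main}
Every closed smooth $2$-connected $7$-manifold with finite cyclic fourth cohomology and standard linking form admits a metric of nonnegative sectional curvature. Equivalently, this holds for every closed smooth manifold which is homotopy equivalent to an $S^3$-bundle over $S^4$ with nonzero Euler class.
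\end{theorem}

For example, the theorem covers all smooth structures on the unit tangent bundle of $S^4$ and on the Berger space $SO(5)/SO(3)$; see~\cite{KS}. If $N$ is $1$, $2$, $4$, $p^k$ or $2p^k$ for a prime $p\equiv3\pmod4$, then every unit modulo $N$ is a square up to sign, so it covers \emph{all} closed $2$-connected $7$-manifolds with $H^4\cong\Z/N$. The bundles themselves can account for very few of the smooth structures. For the bundle $M$ with Euler number $224$ and $p_1=0$, the formulas of Section 2 show that only one of the $28$ oriented manifolds $M\#\Sigma$, with $\Sigma$ a homotopy sphere, is an $S^3$-bundle over $S^4$.

The family of manifolds and the formula for their Eells--Kuiper invariants are from~\cite{GKS}, where the missing exotic spheres were located by evaluating this formula on a one-parameter subfamily. What is new here is a way to solve for the parameters in general. It rests on two congruences for the Dedekind sums in the formula, and on strong approximation for a quadratic form in four variables.

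In Section 4, we use the freedom which remains in the choice of slopes to obtain two more results.

\begin{theorem}\label{moduli}
For every manifold in Theorem~\ref{main}, the moduli space of metrics of nonnegative sectional curvature has infinitely many path components.
\end{theorem}

This was proved for Milnor spheres by Dessai~\cite{Dessai}, and for $S^3$-bundles over $S^4$ by Goodman~\cite{Goodman}. The last result concerns the question of Cheeger and Gromoll~\cite{CG} of which vector bundles admit nonnegative curvature.

\begin{theorem}\label{bundles}
The total spaces of the following vector bundles admit complete metrics of nonnegative sectional curvature:
\begin{enumerate}
\item all bundles of rank at least five over a manifold as in Theorem~\ref{main};
\item all bundles of rank other than four over a homotopy $7$-sphere, and at least $112$ of the $144$ oriented bundles of rank four.
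\end{enumerate}
\end{theorem}

Over the standard $7$-sphere, the bundles of rank three and some of rank four were treated in~\cite{GZ}.

We do not settle the other $32$ bundles of rank four, the case of Euler class zero, or the case of nonstandard linking forms. Some nonstandard forms occur in the same family~\cite{GKS2}, but none of squarefree order. Thus, for squarefree $|H^4|$, our proof determines exactly which manifolds the construction produces.

\section{Enlarging a circle}

In this section, we recall the construction of \cite{GZ} and \cite{GKS} in the form that we need.

Let $H\subset K\subset G$ be compact Lie groups, let $g_0$ be a bi-invariant metric on $G$, and let $\mm$ be the orthogonal complement of $\mh$ in $\mk$. Let $g_t$ be obtained from $g_0$ by multiplying it by $1/(1-t)$ on $\mm$. If $[\mm,\mm]\subset\mh$, then $g_t$ induces a nonnegatively curved metric on $G/H$ for all $t\leq1/4$~\cite[Theorem 0.1]{ST}. We apply this with $H$ finite and $\dim K=1$.

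Write $S=Sp(1)$ and $Q=\{\pm1,\pm i,\pm j,\pm k\}$. Let $N_-$ and $N_+$ be the subgroups of $S$ generated by $Q$ and by the circles $\{e^{i\theta}\}$ and $\{e^{j\theta}\}$, respectively. Each $N_\pm$ acts orthogonally on the disk $D^2$ so that $\partial D^2=N_\pm/Q$; its identity component acts with weight $4$. For an odd integer $c$, let $c^*$ be the one of $\pm c$ which is $1$ modulo $4$. Let $\rho_c:N_\pm\to S$ be the homomorphism which is the identity on $Q$ and the $c^*$-th power on the identity component.

Now let $G=S\times\dots\times S$, with $m$ factors. Given two $m$-tuples of odd integers, each with greatest common divisor $1$, embed $N_-$ and $N_+$ in $G$ by the corresponding homomorphisms $\rho_c$. We call the two tuples the \emph{slopes}. Both embeddings are diagonal on $Q$, so we can form the closed $G$-manifold
$$P=(G\times_{N_-}D^2)\cup_{G/Q}(G\times_{N_+}D^2).$$

\begin{prop}[Grove--Ziller]\label{glue}
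For all slopes, $P$ has a $G$-invariant metric of nonnegative curvature.
\end{prop}

\begin{proof}
Take $H=Q$ and $K=N_\pm$. The left-invariant metric $g_{1/4}$ on $G$ has nonnegative curvature and is right-invariant under $K$. Let $Z\in\mk$ be a $g_0$-unit vector. Give $D^2$ a rotationally symmetric metric of nonnegative curvature which is cylindrical near the boundary, scaled so that the action field of $Z$ has length $2$ there. By O'Neill's formula, $(G,g_{1/4})\times_KD^2$ has nonnegative curvature. Near the boundary, passing to the quotient changes the squared length of $Z$ from $4/3$ to $(3/4+1/4)^{-1}=1$, and does not change the metric on $Z^\perp$. So both halves end in the product of $(G,g_0)/Q$ with an interval, and they glue smoothly.
\end{proof}

Take $m=3$, and call the slopes $(a,x,y)$, $(b,x',y')$ \emph{admissible} if $a,b>0$, if
\begin{equation}\label{free}
\gcd(a,x^2-y^2)=\gcd(b,x'^2-y'^2)=1,
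\end{equation}
and if $n\neq0$, where we define the integers
\begin{equation}\label{KL}
\begin{gathered}
A=\frac{b^2x^2-a^2x'^2}{8},\qquad C=\frac{b^2y^2-a^2y'^2}{8},\\
n=A-C,\qquad h=A+C+b^2-a^2.
\end{gathered}
\end{equation}
The group $\Gamma=\{1\}\times S\times S$ acts on $P$, and it acts on $S^3\subset D^4\subset\HH$ by left and right multiplication. Set
$$B=P/\Gamma,\qquad W=P\times_\Gamma D^4,\qquad M=\partial W=P\times_\Gamma S^3.$$
The nontrivial isotropy groups of $\Gamma$ on $P$ occur along the two singular $G$-orbits. They are cyclic of orders $a$ and $b$, and they act freely on $S^3$ by~\eqref{free}. So $B$ and $W$ are orbifolds and $M$ is a manifold. By~\cite[Theorem B]{GKS}, $M$ is $2$-connected and $H^4(M)$ is cyclic of order $|n|$.

The halves of $B$ are $B_\pm=(S\times D^2)/N_\pm$. Since the quotient of a disk by a finite rotation group is a disk, the underlying space of $B$ is the same as for $a=b=1$, namely $S^4$. For odd integers $c,d$, let $E_{c,d}$ be the quaternionic line orbibundle over $B$ which is associated to $\rho_c$ over $B_-$ and to $\rho_d$ over $B_+$. We use the same name for its pullbacks to $W$ and $M$.

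\begin{prop}\label{metrics}
For admissible slopes, $M$ and $W$ have metrics of nonnegative sectional and positive scalar curvature such that $W$ is a product near $M$. Moreover, every vector bundle over $M$ which is associated to finitely many of the $E_{c,d}$, by an orthogonal representation of $S\times\dots\times S$, has a complete metric of nonnegative curvature.
\end{prop}

\begin{proof}
Give $D^4$ an $O(4)$-invariant metric of nonnegative sectional and positive scalar curvature which is cylindrical near the boundary, and give $W$ and $M$ the quotient metrics. These have nonnegative curvature. Since $\Gamma$ acts on $P$ with finite isotropy, each horizontal space in $P\times D^4$ projects onto the tangent space of $D^4$, and therefore contains a plane of positive curvature. So the scalar curvature is positive.

For the second statement, append the given pairs $(c,d)$ to the slopes. The resulting manifold $P'$ is a principal $S\times\dots\times S$-bundle over $P$, and the vector bundle is a quotient of $P'\times S^3\times\R^r$ by a free isometric action of a compact group.
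\end{proof}

\section{Formulas for the invariants}

In this section, we compute the invariants which determine the diffeomorphism type of $M$.

Let $V$ be a compact spin $8$-manifold or orbifold whose boundary is a rational homology sphere, and write $p=p_1(V)/2$. For $v,w\in H^4(V;\Q)$, the number $vw[V]$ is defined by lifting $v$ to $H^4(V,\partial V;\Q)$. For a quaternionic line bundle $E$, write $u(E)=-c_2(E)$. A closed oriented $2$-connected $7$-manifold $M$ with finite $H^4(M)$ has the following invariants in $\Q/\Z$ (\cite{EK},\cite{Crowley},\cite{CrG}):
\begin{gather*}
\mu(M)=\frac{p^2[V]-\sign V}{224},\qquad q(v)=\frac12\,v(v-p)[V],\\
t(E)=\frac1{24}\,u(E)(u(E)-p)[V].
\end{gather*}
Here $V$ is any spin manifold with $\partial V=M$ over which the class $v\in H^4(M)$, or the bundle $E$, has been extended. Since $\Omega_3^{\rm Spin}=\Omega_7^{\rm Spin}=0$, any finite collection of quaternionic line bundles extends over some $V$. Notice that $q(u(E))=12\,t(E)$, and that $q(v+w)-q(v)-q(w)$ is the linking form, up to a sign convention. We use the following part of Crowley's classification (\cite[Theorem A]{Crowley}; see also~\cite{CN}).

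\begin{prop}[Crowley]\label{class}
Let $M_0,M_1$ be closed oriented $2$-connected $7$-manifolds with finite $H^4$, and suppose that some isomorphism $H^4(M_0)\to H^4(M_1)$ preserves $q$. Then $28\,\mu(M_0)=28\,\mu(M_1)$. If $\mu(M_0)=\mu(M_1)$, then there is an orientation-preserving diffeomorphism $M_0\to M_1$.
\end{prop}

We return to the spaces of Section 1. Let $\iota\in H^4(W;\Z)$ be the pullback of the positive generator of $H^4(S^4)$.

\begin{prop}\label{numbers}
For suitable orientations, we have in rational cohomology
$$u(E_{c,d})=\frac18\left(\frac{c^2}{a^2}-\frac{d^2}{b^2}\right)\iota,\qquad
p=\frac{h}{a^2b^2}\,\iota,\qquad \iota^2[W]=\frac{a^2b^2}{n}.$$
\end{prop}

\begin{proof}
The $N_\pm$-bundle $S\times D^2\to B_\pm$ reduces to $Q$ along a collar of the boundary. Choose a connection which is the resulting flat one there, and let $\Omega_\pm$ be its curvature divided by $2\pi$. Then $\Omega_\pm^2$ is a $4$-form supported in the interior of $B_\pm$, and $u(E_{c,d})$ is represented by $c^2\Omega_-^2+d^2\Omega_+^2$.

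On the double cover $(S\times D^2)/N_-^0$ of $B_-$, the form $4\Omega_-$ represents the Thom class of the zero section, up to sign. The zero section $S/N_-^0$ is a $2$-sphere with isotropy of order $a$, over which the line bundle of weight one has degree $\pm1/a$. Hence $\int\Omega_-^2=\pm1/(8a^2)$, and we orient $B$ to make this positive. Likewise $\int\Omega_+^2=\pm1/(8b^2)$. This sign is negative, because the $S$-coordinate defines a nowhere vanishing section of $E_{a,b}$. This proves the first formula.

The sum of $TB_-$ and a flat line bundle is associated to the representation $\mathrm{Ad}\circ\rho_a\oplus\R^2$, whose nonzero weights are $2a$ and $4$. On the collar $(S/Q)\times I$, this identification respects the flat connection given by the left-invariant framing. The same holds for $B_+$, so
$$\frac12\int_Bp_1(TB)=\frac{4a^2+16}{16a^2}-\frac{4b^2+16}{16b^2}=\frac{b^2-a^2}{a^2b^2}.$$
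The disk bundle $W\to B$ has weights $x\pm y$ and $x'\pm y'$ on the two halves. So its Euler class is $u(E_{x,x'})-u(E_{y,y'})=n\iota/(a^2b^2)$, and half its Pontryagin class is $u(E_{x,x'})+u(E_{y,y'})=(A+C)\iota/(a^2b^2)$. The other two formulas follow.
\end{proof}

The singular set of $W$ contributes Dedekind sums. For $a,x,y$ as in~\eqref{free}, put
$$(\omega_1,\omega_2,\omega_3)=\left(2,\frac{x+y}2,\frac{x-y}2\right),\qquad \theta_l=\frac{2\pi l}{a}.$$
The $\omega_\alpha$ are integers prime to $a$. With $\{\alpha,\beta,\gamma\}=\{1,2,3\}$, define
\begin{equation}\label{dedekind}
\begin{gathered}
\lambda_\alpha=-\frac1{4a^2}\sum_{l=1}^{(a-1)/2}
\frac{14\cos\omega_\alpha\theta_l+\cos\omega_\beta\theta_l\,\cos\omega_\gamma\theta_l}
{\sin^2\omega_\alpha\theta_l\,\sin\omega_\beta\theta_l\,\sin\omega_\gamma\theta_l},\\
\delta(a;x,y)=\lambda_1\omega_1+\lambda_2\omega_2+\lambda_3\omega_3.
\end{gathered}
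\end{equation}

Part (1) of the next proposition is~\cite[Theorem C]{GKS}, up to notation and orientation. We derive it from the orbifold index theorem, since we will also need the rational number $\sigma(W)$ and not just its class modulo $\Z$. The idea of computing $q$ from quaternionic line bundles is due to Crowley and Goette~\cite{CrG}.

\begin{prop}\label{inv}
For admissible slopes, the following hold.
\begin{enumerate}
\item There are signs $\epsilon,\epsilon'$, independent of $x,y,x',y'$, such that $\mu(M)$ is the class of
$$\sigma(W)=\frac{h^2-a^2b^2|n|}{224\,a^2b^2n}+\frac{\epsilon\,\delta(a;x,y)+\epsilon'\,\delta(b;x',y')}{28}.$$
\item If $a\mid c$ and $b\mid d$, then $t(E_{c,d})=\frac1{24}u(u-p)[W]$, where $u=u(E_{c,d})$. If $b=1$ and $c$ is arbitrary, the difference of the two sides does not depend on $d$.
\item For all $k\in\Z$, we have $\displaystyle q(k\iota)=\frac{k(a^2b^2k-h)}{2n}$. If $\gcd(ab,n)=1$, then $\iota$ generates $H^4(M)$.
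\end{enumerate}
\end{prop}

\begin{proof}
The local groups of $W$ have odd order and its underlying space retracts to $S^4$, so $W$ is spin. Let $V$ be a spin manifold with boundary $M$. We apply Kawasaki's theorem~\cite{Kawasaki} to the closed spin orbifold $X=W\cup(-V)$. It expresses the index of a twisted Dirac operator as the usual integral over $X$, plus the integral of the Atiyah--Singer fixed point form over each twisted sector, divided by the order of the isotropy group of the sector.

Over $B_-$, there is one sector for each pair $e^{\pm i\theta_l}$, $1\leq l\leq(a-1)/2$. It is the $2$-sphere $S/N_-^0$, with isotropy of order $a$, and its normal bundle is a sum of line bundles of weights $2\omega_1,2\omega_2,2\omega_3$. As the line bundle of weight one has degree $\pm1/a$, the sector contributes $\epsilon a^{-2}F_1'(i\theta_l)$ to the index of the Dirac operator $D$, and $\epsilon a^{-2}F_2'(i\theta_l)$ to the signature, where
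$$F_1(z)=\prod_\alpha\frac1{2\sinh\omega_\alpha z},\qquad F_2(z)=2\prod_\alpha\coth\omega_\alpha z.$$
The sign $\epsilon$ comes from the orientation and does not involve $x$ or $y$. Both functions are even in $x$ and in $y$, so it does not matter that the true slopes are $x^*,y^*$. Differentiating shows that
$$\frac1{a^2}\sum_{l=1}^{(a-1)/2}\left(F_1'+\frac{F_2'}{224}\right)(i\theta_l)=\frac{\delta(a;x,y)}{28}.$$
The same applies over $B_+$. Since $\hat A_2+L_2/224=p^2/224$, we obtain
\begin{equation}\label{index}
\ind D=\frac{p^2[X]-\sign X}{224}+\frac{\epsilon\,\delta(a;x,y)+\epsilon'\,\delta(b;x',y')}{28}.
\end{equation}
Both $p^2[X]$ and $\sign X$ are additive, and $\sign W=n/|n|$. So (1) follows from Proposition~\ref{numbers}.

For (2), choose $V$ so that the bundles in question extend over it. For such a bundle $E$, the number $\ind D_E-2\ind D$ is even, because half-spinors are real in dimension eight and $E$ is quaternionic. Its main term is
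$$\int_X\hat A\cdot(\ch E-2)=\frac1{12}\,u(u-p)[X].$$
If $a\mid c$ and $b\mid d$, the local groups act trivially on $E$. Then the sectors contribute nothing, since they are $2$-dimensional and $\ch E-2$ begins in degree four. If $b=1$, all sectors lie over $B_-$, where $E_{c,d}$ does not depend on $d$. This proves (2).

For (3), take $c=a(2k+1)$ and $d=b(2k-1)$. Then $E_{c,d}$ descends to the underlying space $S^4$, so $u(E_{c,d})=k\iota$ integrally, and the formula follows from $q=12\,t$. It shows that $\iota$ has self-linking number $\pm a^2b^2/n$. This has order $|n|$ when $\gcd(ab,n)=1$.
\end{proof}

A prime which divides $ab$ and $n$ must divide both $a$ and $b$ by~\eqref{free}, and then its square divides $n$. So (3) confirms that the linking form is standard whenever $n$ is squarefree, as was shown in~\cite{GKS2}.

If $a=b=1$, then $A$ and $C$ can be any two distinct integers. Thus, for every $n\neq0$ and every $\ell\equiv n\pmod2$, there is an $S^3$-bundle $M_{n,\ell}$ over $S^4$ with $h=\ell$, for which
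\begin{equation}\label{model}
q(k\iota)=\frac{k(k-\ell)}{2n},\qquad \mu(M_{n,\ell})=\frac{\ell^2-|n|}{224\,n}.
\end{equation}

\section{Reaching every smooth structure}

In this section, we prove Theorem~\ref{main}. We must move $28\mu$ through all residues modulo $4$ and modulo $7$ while $q$ stays fixed. For this we keep $a$ and $b$ fixed, and let the other slopes vary in residue classes, on which the Dedekind sums are linear functions. Congruences between rational numbers modulo a prime $p$ are understood in the $p$-adic integers $\Z_p$.

\begin{prop}\label{sums}
The coefficients $\lambda_\alpha$ in~\eqref{dedekind} lie in $\Z[1/a]$, and depend only on $a$ and on the classes of $x,y$ modulo $a$. Moreover:
\begin{enumerate}
\item $\lambda_\alpha\equiv(a^2-1)/8\pmod2$ for each $\alpha$.
\item If $x\equiv4$ and $y\equiv0\pmod a$, then $\lambda_1=\lambda_2=\lambda_3$. If also $a\equiv3\pmod7$, this common value is not divisible by $7$.
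\end{enumerate}
\end{prop}

\begin{proof}
Since $a$ is odd, the classes of $x,y$ modulo $a$ determine those of the $\omega_\alpha$. Put $c_\alpha=2\cos\omega_\alpha\theta_l$ and $s_\alpha=2i\sin\omega_\alpha\theta_l$. These lie in the ring $R=\Z[e^{2\pi i/a},1/a]$, and $s_\alpha$ is a unit of $R$, because $1-\zeta$ divides $a$ for each $a$-th root of unity $\zeta\neq1$. We have
\begin{equation}\label{cyclo}
\lambda_\alpha=-\frac{28}{a^2}\sum_{l=1}^{(a-1)/2}\frac{c_\alpha}{s_\alpha^2s_\beta s_\gamma}
-\frac1{a^2}\sum_{l=1}^{(a-1)/2}\frac{c_\beta c_\gamma}{s_\alpha^2s_\beta s_\gamma}.
\end{equation}
Each term is even in $l$, so both sums are Galois invariant and lie in $R\cap\Q=\Z[1/a]$. We will use the classical identities
$$\sum_{l=1}^{a-1}\csc^2\theta_l=\frac{a^2-1}3,\qquad \sum_{l=1}^{a-1}\csc^4\theta_l=\frac{(a^2-1)(a^2+11)}{45}.$$

Modulo $2R$ we have $c_\beta\equiv s_\beta$ and $c_\gamma\equiv s_\gamma$. Therefore
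$$\lambda_\alpha\equiv-\frac1{a^2}\sum_{l=1}^{(a-1)/2}\frac1{s_\alpha^2}=\frac{a^2-1}{24a^2}\pmod 2,$$
which proves (1). In (2), all three $\omega_\alpha$ are congruent to $2$ modulo $a$, so the coefficients agree. The first term of~\eqref{cyclo} vanishes modulo $7$, which leaves
$$\lambda_\alpha\equiv-\frac1{8a^2}\sum_{l=1}^{a-1}\left(\csc^4\theta_l-\csc^2\theta_l\right)=-\frac{(a^2-1)(a^2-4)}{360\,a^2}\pmod7.$$
This is nonzero when $a^2\equiv2\pmod7$.
\end{proof}

We also need the strong approximation theorem for quadratic forms~\cite[Chapter 9, Theorem 1.5]{Cassels}: \emph{Let $f$ be a nondegenerate indefinite integral quadratic form in at least four variables, and let $r\neq0$ be an integer. Given a solution of $f=r$ over $\Z_p$ for every prime $p$, there is a solution over $\Z$ which is arbitrarily close to the given ones at any finite set of primes.}

\begin{prop}\label{solve}
Let $n\neq0$, $\ell$ and $\nu$ be integers with $\ell\equiv n\pmod2$. Let $a\equiv3\pmod{56}$ be a prime not dividing $n$, and let $b$ be a positive integer, prime to $14n$, such that:
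\begin{enumerate}
\item $2b^2\equiv n\pmod a$;
\item $(b^2-1)/8\equiv\nu+1\pmod2$;
\item if $7$ divides both $n$ and $\ell$, then $b^2\equiv a^2+ab\ell+n\pmod{49}$.
\end{enumerate}
Then there are admissible slopes $(a,x,y)$, $(b,x',y')$ with the given value of $n$, for which $q$ is isomorphic to the function in~\eqref{model}, and for which
$$J=28\,\sigma(W)-\frac{\ell^2-|n|}{8n}$$
is an integer congruent to $\nu$ modulo $28$. One can require that $a\mid y$ and that $x'$ lies in any given class modulo $a$, and infinitely many values of $J$ occur.
\end{prop}

\begin{proof}
By (1), $a$ does not divide $b$. We look for odd solutions of
\begin{equation}\label{quadric}
b^2x^2-a^2x'^2-b^2y^2+a^2y'^2=8n.
\end{equation}
Since $\gcd(ab,8n)=1$, all of them satisfy~\eqref{free}. Let $A_0$ be the integer $(ab\ell+n+a^2-b^2)/2$, and define $m$ by $A=A_0+nm$. Then~\eqref{KL} gives $h=ab\ell+2nm$. If $m$ is an integer, then by Proposition~\ref{inv},
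$$q(k\iota)=\frac{abk\,(abk-\ell)}{2n}.$$
In this case $k\mapsto abk$ identifies $q$ with the function in~\eqref{model}, and $J$ is an integer by Proposition~\ref{class}.

We restrict attention to the residue classes
\begin{equation}\label{classes}
(x,y)\equiv(4,0)\pmod a,\qquad (x',y')\equiv\left(\frac{2n}{a^2}-1,\frac{2n}{a^2}+1\right)\pmod b.
\end{equation}
On these classes, Propositions~\ref{inv} and~\ref{sums} give
\begin{equation}\label{J}
J=\frac{m(ab\ell+nm)}{2a^2b^2}+\lambda(x+2)+2\lambda_1'+\lambda_2'\,\frac{x'+y'}2+\lambda_3'\,\frac{x'-y'}2,
\end{equation}
with constants $\lambda,\lambda'_\alpha\in\Z[1/ab]$. Here $\lambda$ is odd and prime to $7$ by the choice of $a$, and $\lambda'_\alpha\equiv\nu+1\pmod2$ by (2).

We now regard $m$ and the right side of~\eqref{J} as polynomials in $x,y,x',y'$ with rational coefficients, so that they can be evaluated at $p$-adic points. For each prime $p$, we choose a solution of~\eqref{quadric} over $\Z_p$.

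For $p=a$, take $y=y'=0$ and any $x'$ in the given class. By (1) and Hensel's lemma there is a solution with $x\equiv4\pmod a$.

For $p\mid b$, take $x=y=0$, $x'=2n/a^2-1$ and $y'=2n/a^2+1$.

For $p=2$, take $m=0$ and $x'=y'=1$. Then we need $b^2x^2=8A_0+a^2$ and $b^2y^2=8(A_0-n)+a^2$. Both right sides are $1$ modulo $8$, so there are odd solutions in $\Z_2$. By~\eqref{J},
$$J\equiv(x+2)+(\nu+1)(x'+2)\equiv\nu\pmod2.$$
Replacing $x$ by $-x$ changes $J$ by $2\lambda x\equiv2\pmod4$. So one of the two choices gives $J\equiv\nu\pmod4$.

For every other prime $p$ and every integer $m$, put $A=A_0+nm$ and $C=A-n$. The linear equations
\begin{equation}\label{split}
bx-ax'=1,\quad bx+ax'=8A,\quad by-ay'=1,\quad by+ay'=8C
\end{equation}
define a solution over $\Z_p$. If $p\neq7$, we use this solution with $m=0$.

For $p=7$, we must arrange that $J\equiv\nu\pmod7$. Suppose first that $7\mid n$ and $7\nmid\ell$. Then the solution~\eqref{split} does not depend on $m$ modulo $7$, while the first term of~\eqref{J} is congruent to $m\ell/(2ab)$. So a suitable $m$ exists. In the remaining cases we can choose $m$ so that $49\mid A$; when $7\mid n$, condition (3) says that $m=0$ will do. Take $y,y'$ from~\eqref{split}, and for $1\leq s\leq7$ define $x,x'$ by
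$$bx\pm ax'=2abs,\qquad bx\mp ax'=\frac{4A}{abs}.$$
The last quantity lies in $7\Z_7$, so $(x,x')\equiv(as,\pm bs)\pmod7$. Thus, with $\lambda'=(\lambda_2'+\lambda_3')/2$,
$$J\equiv\text{const}+s\,(\lambda a\pm\lambda'b)\pmod7.$$
Since $\lambda a$ is a unit, the coefficient of $s$ is a unit for at least one choice of sign. So a suitable $s$ exists.

By strong approximation, there is an integer solution of~\eqref{quadric} which is as close as we like to these solutions at all primes dividing $14abn$. It is odd and satisfies~\eqref{classes}. Its value of $m$ lies in $\Z_p$ for each $p\mid n$, so it is an integer. By continuity, $J\equiv\nu$ modulo $4$ and modulo $7$.

Finally, let $p$ be a prime which divides neither $14abn$ nor the numerator of $\lambda$. The second argument given for the prime $7$ applies to $p$, and lets us prescribe $J$ modulo $p$ as well. So $J$ takes infinitely many values.
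\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M_0$ be the given manifold, and let $N=|H^4(M_0)|$. By Dirichlet's theorem, there is a prime $a\equiv3\pmod{56}$ which does not divide $N$. Since $-1$ is not a square modulo $a$, we can choose $n=\pm N$ so that $2n$ is a square modulo $a$. Reversing the orientation changes the sign of $q$. As the linking form is standard, we can therefore orient $M_0$ so that some generator $g$ of $H^4(M_0)$ satisfies $q(2g)-2q(g)=1/n$.

Choose a rational number $\ell$ with $q(g)=(1-\ell)/(2n)$. Then
$$q(kg)=k\,q(g)+\binom k2\frac1n=\frac{k(k-\ell)}{2n},$$
and $q(ng)=0$ shows that $\ell$ is an integer congruent to $n$ modulo $2$. So $M_0$ has the same function $q$ as $M_{n,\ell}$. By Proposition~\ref{class}, there is an integer $\nu$ with $\mu(M_0)=\mu(M_{n,\ell})+\nu/28$.

It remains to find $b$ as in Proposition~\ref{solve}. Condition (1) can be met modulo $a$ by the choice of $n$. Condition (2) is met by $b\equiv1$ or $b\equiv3\pmod8$. When (3) is in force, $b\equiv a$ is a simple root of it modulo $7$, which lifts to a root modulo $49$. Otherwise we take $b\equiv1\pmod7$. We also take $b\equiv1$ modulo the other odd prime factors of $n$, and combine these choices by the Chinese remainder theorem.

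Proposition~\ref{solve} now provides a manifold $M$ with the same $q$ and the same $\mu$ as $M_0$. It is diffeomorphic to $M_0$ by Proposition~\ref{class}, and it has nonnegative curvature by Proposition~\ref{metrics}.
\end{proof}

\section{Moduli spaces and vector bundles}

In this section, we prove Theorems~\ref{moduli} and~\ref{bundles}. For the first, we use $\sigma(W)$ in the role of the Kreck--Stolz invariant~\cite{KrSt}, following the method of \cite{DKT}, \cite{Dessai} and \cite{Goodman}.

\begin{proof}[Proof of Theorem~\ref{moduli}]
By Proposition~\ref{solve}, the given manifold $M$ is the boundary of infinitely many orbifolds $W$ from Section 1 with distinct values of $|\sigma(W)|$. Let $W_0,W_1$ be two of these, and let $g^0,g^1$ be the metrics on $M$ from Proposition~\ref{metrics}. Suppose that they lie in the same path component of the moduli space. By Ebin's slice theorem, after pulling back $g^1$ by a diffeomorphism, the two are joined by a path of nonnegatively curved metrics. None of these is Ricci flat, since $M$ admits no flat metric. So running the Ricci flow for a short time gives a path of positive scalar curvature from $g^0$ to $g^1$. Such a path yields a metric of positive scalar curvature on a cylinder over $M$ which is a product near its ends~\cite{GL}.

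Capping off the cylinder with $W_0$ and $W_1$ gives a closed spin orbifold of positive scalar curvature. Its Dirac operator has index zero by the Lichnerowicz formula. By the computation which gave~\eqref{index}, this index is $\sigma(W_0)\pm\sigma(W_1)$. Hence $|\sigma(W_0)|=|\sigma(W_1)|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bundles}]
Since $M$ is $2$-connected, every vector bundle over it is spin, and those of rank at most two are trivial. Let $r\geq5$. The groups $H^5$ and $H^6$ of $M$ vanish for all coefficients, and $\pi_6(SO(r))=0$. So a bundle of rank $r$ is determined by its class $p_1/2\in H^4(M)$. Present $M$ as in the proof of Theorem~\ref{main}, so that $\iota$ generates $H^4(M)$. Then every class has the form $u(E_{c,d})$, by the proof of Proposition~\ref{inv}(3). Thus every bundle of rank $r$ is some $E_{c,d}\oplus\R^{r-4}$, and (1) follows from Proposition~\ref{metrics}.

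Now let $\Sigma$ be an oriented homotopy $7$-sphere. It carries exactly twelve quaternionic line bundles, since $\pi_6(S^3)=\Z/12$. Oriented bundles of rank three are associated to one of these, and those of rank four to an ordered pair of them. We have $12\,t(E)=q(0)=0$ in $\Q/\Z$, so we may regard $\tau(E)=12\,t(E)$ as an element of $\Z/12$.

Take $n=-1$. By~\eqref{model}, $\mu(M_{-1,1})=0$ and $\mu(M_{-1,3})=-1/28$. So we can choose $\ell\in\{1,3\}$ such that $\mu(\Sigma)=\mu(M_{-1,\ell})+\nu/28$ with $\nu$ odd. Then Proposition~\ref{solve} applies with $a=3$ and $b=1$. It presents $\Sigma$ with $3\mid y$, and with $x'$ divisible by $3$ or not, as we please.

Write $C=9k$, so that $A=9k-1$ and $h=18k-9$. By Propositions~\ref{numbers} and~\ref{inv}(2),
$$\tau(E_{y,y'})=-\frac{k(9k-h)}2=\frac{9k(k-1)}2\equiv0\pmod3.$$
The $S^3$-coordinate defines an isomorphism between $E_{y,y'}$ and $E_{x,x'}$ over $\Sigma$. For odd $d$, put $e=(x'^2-d^2)/8$, so that $u(E_{x,d})=(A/9+e)\iota$ on $W$. The second statement of Proposition~\ref{inv}(2) gives
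$$\tau(E_{x,d})-\tau(E_{x,x'})=-\frac{e(2A-h+9e)}2=-\frac{e(9e+7)}2.$$
As $d$ varies, $e$ takes all values modulo $8$, and so the right side takes all values modulo $4$. Modulo $3$, the right side equals $d^2-x'^2$. These two residues can be chosen independently. Therefore the bundles $E_{x,d}$ realize all eight classes $\tau\not\equiv-1\pmod3$ if $3\mid x'$, and all eight classes $\tau\not\equiv1\pmod3$ if $3\nmid x'$.

Together the two presentations realize all twelve values of $\tau$. So $\tau$ classifies the twelve bundles, and Proposition~\ref{metrics} applies to every bundle of rank three. It also applies to each pair which is realized within a single presentation, and there are $64+64-16=112$ of these.
\end{proof}

\bibliographystyle{amsplain}

\begin{thebibliography}{99}
\bibitem{Cassels} J.W.S. Cassels, \emph{Rational quadratic forms}, Academic Press, 1978.
\bibitem{CG} J. Cheeger, D. Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. \textbf{96} (1972), 413--443.
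\bibitem{Crowley} D. Crowley, \emph{The classification of highly connected manifolds in dimensions 7 and 15}, Ph.D. thesis, Indiana University, arXiv:math/0203253.
\bibitem{CrG} D. Crowley, S. Goette, \emph{Kreck--Stolz invariants for quaternionic line bundles}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3193--3225.
\bibitem{CN} D. Crowley, J. Nordstr\"om, \emph{The classification of 2-connected 7-manifolds}, Proc. London Math. Soc. \textbf{119} (2019), 1--54.
\bibitem{Dear} O. Dearricott, \emph{A 7-manifold with positive curvature}, Duke Math. J. \textbf{158} (2011), 307--346.
\bibitem{Dessai} A. Dessai, \emph{On the moduli space of nonnegatively curved metrics on Milnor spheres}, preprint, 2017.
\bibitem{DKT} A. Dessai, S. Klaus, W. Tuschmann, \emph{Nonconnected moduli spaces of nonnegative sectional curvature metrics on simply connected manifolds}, Bull. London Math. Soc. \textbf{50} (2018), 96--107.
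\bibitem{EK} J. Eells, N. Kuiper, \emph{An invariant for certain smooth manifolds}, Ann. Mat. Pura Appl. \textbf{60} (1962), 93--110.
\bibitem{GKS} S. Goette, M. Kerin, K. Shankar, \emph{Highly connected 7-manifolds and non-negative sectional curvature}, Ann. of Math. \textbf{191} (2020), 829--892.
\bibitem{GKS2} S. Goette, M. Kerin, K. Shankar, \emph{Highly connected 7-manifolds, the linking form and non-negative curvature}, preprint, 2020.
\bibitem{Goodman} M.J. Goodman, \emph{On the moduli spaces of metrics with nonnegative sectional curvature}, Ann. Global Anal. Geom. \textbf{57} (2020), 305--320.
\bibitem{GL} M. Gromov, H.B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980), 423--434.
\bibitem{GVZ} K. Grove, L. Verdiani, W. Ziller, \emph{An exotic $T_1S^4$ with positive curvature}, Geom. Funct. Anal. \textbf{21} (2011), 499--524.
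\bibitem{GZ} K. Grove, W. Ziller, \emph{Curvature and symmetry of Milnor spheres}, Ann. of Math. \textbf{152} (2000), 331--367.
\bibitem{HLY} Y.-H. He, Z. Liu, S.-T. Yau, \emph{Positive sectional curvature on all smooth 7-spheres}, arXiv:2609.29426.
\bibitem{Kawasaki} T. Kawasaki, \emph{The index of elliptic operators over $V$-manifolds}, Nagoya Math. J. \textbf{84} (1981), 135--157.
\bibitem{KS} N. Kitchloo, K. Shankar, \emph{On complexes equivalent to $S^3$-bundles over $S^4$}, Internat. Math. Res. Notices (2001), 381--394.
\bibitem{KrSt} M. Kreck, S. Stolz, \emph{Nonconnected moduli spaces of positive sectional curvature metrics}, J. Amer. Math. Soc. \textbf{6} (1993), 825--850.
\bibitem{ST} L. Schwachh\"ofer, K. Tapp, \emph{Homogeneous metrics with nonnegative curvature}, J. Geom. Anal. \textbf{19} (2009), 929--943.
\end{thebibliography}

\end{document}
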